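\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Rek}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Nearly critical biharmonic equations]{Non-uniqueness of blow-up solutions for nearly critical biharmonic equations in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35A02, 35B06, 35B44, 35J08, 35J40}
\keywords{Biharmonic equation; Robin function; Convex domain; Blow-up analysis; Symmetry breaking.}

\begin{abstract}
We study least energy solutions of
\[
\Delta^2u=|u|^{q-2}u\ \ \text{in }\Omega,\qquad u=\partial_\nu u=0\ \ \text{on }\partial\Omega .
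\]
In a ball they are known to be radial and unique up to sign. For every $N\ge2$ we construct a smooth, uniformly convex and centrally symmetric domain of revolution in $\R^N$ in which symmetry and uniqueness fail for all subcritical $q$ close to the Sobolev exponent (all large $q$ if $N\le4$). For $N\ge3$ there is a continuum of least energy solutions. We first prove that the Robin function of $\Delta^2$ in this domain has no minimum point on the axis. Thus the convexity theorems of Caffarelli--Friedman and Cardaliaguet--Tahraoui fail for the clamped plate. We then prove that least energy solutions concentrate at minimum points of the Robin function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Gidas, Ni and Nirenberg \cite{GNN} proved that the Lane--Emden problem
\begin{equation}\label{LE}
\begin{cases}
-\Delta u=u^{q-1},\quad u>0,&\text{in }\Omega,\\
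u=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
with subcritical $q>2$ has exactly one solution when $\Omega\subset\R^N$ is a ball. Their method also shows that solutions in a smooth bounded convex domain inherit its reflection symmetries. Dancer \cite{Dan} conjectured that uniqueness holds in convex domains. In the plane, Lin \cite{Lin} proved this for least energy solutions, and De Marchis, Grossi, Ianni and Pacella \cite{DGIP} for all solutions when $q$ is large. The planar conjecture was recently settled by Chen, Luo, Peng, Zhong and Zhou \cite{CLPZZ} and by Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT}.

Near the critical exponent, the number of solutions is governed by the Robin function. Rey \cite{Rey} and Han \cite{Han} showed that least energy solutions blow up at its critical points, and Wei \cite{Wei} showed that these are minimum points. Uniqueness results for blow-up solutions of \eqref{LE} and of the Brezis--Nirenberg problem were obtained by Glangetas \cite{Gla}, Grossi \cite{Gro}, and Cao, Luo and Peng \cite{CLP}. The Robin function of $-\Delta$ in a bounded convex domain is strictly convex, by Caffarelli and Friedman \cite{CF} for $N=2$ and by Cardaliaguet and Tahraoui \cite{CT} for $N\ge3$. In such a domain there is therefore only one possible location for a single bubble.

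Our subject is the fourth order problem
\begin{equation}\label{P}
\begin{cases}
\Delta^2u=|u|^{q-2}u,&\text{in }\Omega,\\
u=\partial_\nu u=0,&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $2<q<2^\sharp$, with $2^\sharp=\frac{2N}{N-4}$ for $N\ge5$ and $2^\sharp=\infty$ for $N\le4$. Its least energy solutions are suitable multiples of the minimizers for
\begin{equation}\label{Sq}
S_q:=\inf\Big\{\int_\Omega|\Delta u|^2:\ u\in H_0^2(\Omega),\ \|u\|_q=1\Big\}.
\end{equation}
In a ball the second order picture persists. Dalmasso \cite{Dal} proved the uniqueness of positive radial solutions. Ferrero, Gazzola and Weth \cite{FGW} proved that the minimizer for \eqref{Sq} is radial and unique up to sign. Berchio, Gazzola and Weth \cite{BGW} proved that all positive solutions are radial. The last two results use the positivity of the Green's function of the ball, which fails in a strip by Duffin \cite{Duf} and in eccentric ellipses by Garabedian \cite{Gar}. Sweers \cite{Swe} showed that the theorem of \cite{GNN} does not extend to biharmonic equations with general nonlinearities. See \cite{GGS} for a full account.

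These results leave open whether the least energy solution of \eqref{P} is unique in every convex domain, and whether it inherits the symmetries of the domain. We answer both questions negatively in every dimension $N\ge2$. To our knowledge neither had been decided.

Write $z=(x,t)\in\R^{N-1}\times\R$. We call a domain \emph{symmetric} if it is invariant under $(x,t)\mapsto(Qx,\pm t)$ for all $Q\in O(N-1)$.

\begin{Thm}\label{T1}
Let $N\ge2$. There exist a smooth, bounded, uniformly convex, symmetric domain $\Omega\subset\R^N$ and $q_0\in(2,2^\sharp)$ such that, for $q_0<q<2^\sharp$, every least energy solution $u$ of \eqref{P} satisfies
\begin{equation}\label{bary}
\int_\Omega x\,|u(x,t)|^q\,dx\,dt\ne0 .
\end{equation}
In particular $|u|$ is not even in $x$. Up to sign, there are at least two least energy solutions if $N=2$, and a continuum of them if $N\ge3$.
\end{Thm}

Let $\Gamma$ be the standard radial fundamental solution of $\Delta^2$. For a domain $D$ contained in a slab, let $G_D$ be the Green's function of $\Delta^2$ on $H_0^2(D)$. Its regular part and the Robin function are
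\[
H_D(z,z'):=\Gamma(z-z')-G_D(z,z'),\qquad \Ro_D(z):=H_D(z,z).
\]
The domain in Theorem \ref{T1} comes from our second result.

\begin{Thm}\label{T2}
Let $N\ge2$. There exist a smooth, bounded, uniformly convex, symmetric domain $\Omega\subset\R^N$ and a point $(a,0)\in\Omega$ such that
\begin{equation}\label{off}
\Ro_\Omega(a,0)=\Ro_\Omega(-a,0)<\inf_{(0,b)\in\Omega}\Ro_\Omega(0,b).
\end{equation}
In particular $\Ro_\Omega$ is not convex, and it has a non-convex sublevel set.
\end{Thm}

\begin{Rek}\rm
We do not claim that the solutions in Theorem \ref{T1} have one sign. We also do not know whether uniqueness can fail for every subcritical $q$.
\end{Rek}

The domain is a wide piece of the slab $\{|t|<1\}$ whose faces bend inwards with a small slope $\varepsilon$ beyond $|x|=\ell$. By Hadamard's formula, the horizontal Laplacian of the Robin function at the origin is, to first order and for large $\ell$, a positive multiple of $\varepsilon P(\ell)^2$. Here $P$ is the second normal derivative of the Green's function of the slab. So convexity holds to first order. However, $P$ oscillates, by the mechanism that Duffin \cite{Duf} found for the strip, and we place the bend near one of its zeros. The sign is then decided by the term of order $\varepsilon^2$. This term is the difference of a positive nonlocal quadratic form and a local one, and the main point is that the local one is larger.

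\medskip
\noindent{\bf Notation.} We set $d=N-1$ and $\Sigma=\R^d\times(-1,1)$. We write $\|\cdot\|_p$ for the $L^p$ norm, $\langle f,g\rangle=\int fg$, and $G_Df$ for the solution in $H_0^2(D)$ of $\Delta^2u=f$. A hat denotes the Fourier transform $\int e^{-ix\cdot\xi}(\cdot)\,dx$ in $x$, and $s=|\xi|$. Radial functions of $x$ are also written as functions of $r=|x|$.

\medskip
Section 2 treats the slab. Theorem \ref{T2} is proved in Section 3. In Section 4 we locate the blow-up point and prove Theorem \ref{T1}. Two elementary estimates are left to Appendix A.

\section{The Green's function of a slab}

Fix a radial $\rho\in C_c^\infty(B_{1/4}(0))$ with $\int\rho=1$ and $\int|z|^2\rho=0$, and put $\rho_y=\rho(\cdot-y)$. The spherical means of a biharmonic function are affine in the square of the radius. Hence $\langle\rho_y,v\rangle=v(y)$ whenever $v$ is biharmonic in $B_{1/4}(y)$. Since $H_D$ is biharmonic in each variable, we have
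\begin{equation}\label{var}
H_D(y,y')=\langle\Gamma*\rho_y,\rho_{y'}\rangle-\langle G_D\rho_y,\rho_{y'}\rangle,
\qquad
\langle G_Df,f\rangle=\max_{v\in H_0^2(D)}\big(2\langle f,v\rangle-\|\Delta v\|_2^2\big).
\end{equation}
Near $\partial D$ one uses a rescaled $\rho$. It follows that
\begin{equation}\label{mono}
\Ro_D\ge\Ro_{D'}\ \text{ in }D\qquad\text{if }D\subset D'.
\end{equation}
It also follows that $\Ro_{D_k}\to\Ro_D$ pointwise if the domains $D_k\subset D$ eventually contain each compact subset of $D$.

\subsection{A Pohozaev identity in the vertical variable}
The Fourier transform in $x$ turns $\Delta^2$ into $L_s=(\partial_t^2-s^2)^2$. We use three solutions of $L_sw=0$:
\begin{align*}
w_1(t)&=\frac{2(\sinh s\cosh st-t\cosh s\sinh st)}{\sinh2s+2s},& w_1(1)&=0,& w_1'(1)&=-1,\\
w_2(t)&=\frac{2\big((\sinh s+s\cosh s)\cosh st-st\sinh s\sinh st\big)}{\sinh2s+2s},& w_2(1)&=1,& w_2'(1)&=0,\\
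w_3(t)&=\frac{2(\cosh s\sinh st-t\sinh s\cosh st)}{\sinh2s-2s},& w_3(1)&=0,& w_3'(1)&=-1.
\end{align*}
The first two are even in $t$ and the third is odd. If $u=u'=0$ at $t=\pm1$ and $L_sw=0$, then
\begin{equation}\label{G1}
\int_{-1}^1w\,L_su\,dt=\big[wu'''-w'u''\big]_{-1}^1 .
\end{equation}

\begin{Lem}\label{Lvert}
The function $\Ro_\Sigma$ does not depend on $x$, and there is $c>0$ such that
\[
\Ro_\Sigma(0,b)\ge\Ro_\Sigma(0,0)+cb^2\qquad\text{for }|b|<1.
\]
\end{Lem}

\begin{proof}
The first assertion follows from translation invariance. For the second we may take $b>0$. Let $L_su=\delta_b$ with $u=u'=0$ at $\pm1$, and put $\gamma_s(b)=u(b)$. The Pohozaev quantity
\[
u'u'''-\tfrac12(u'')^2-s^2(u')^2+\tfrac12s^4u^2
\]
is constant on each side of $b$ and jumps by $u'(b)$ at $b$. By the symmetry of the Green's function and \eqref{G1},
\[
\gamma_s'(b)=2u'(b)=u''(-1)^2-u''(1)^2=-w_1(b)w_3(b).
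\]
The continuous function $x\mapsto H_\Sigma((x,b),(0,b))-H_\Sigma((x,0),(0,0))$ has the integrable Fourier transform $\gamma_s(0)-\gamma_s(b)$. Therefore
\[
\Ro_\Sigma(0,b)-\Ro_\Sigma(0,0)=(2\pi)^{-d}\int_{\R^d}\int_0^bw_1(t)w_3(t)\,dt\,d\xi .
\]
For $s>0$ we have $w_1>0$ on $[0,1)$ and $w_3'(0)>0$. Also $w_3>0$ on $(0,1)$, because $\tanh st>t\tanh s$. The region $1<s<2$, $0<t<b/2$ then contributes at least $cb^2$.
\end{proof}

\subsection{Decay and oscillation}
Let $U=G_\Sigma\rho$. It is radial in $x$ and even in $t$. Put
\[
P(x)=\partial_t^2U(x,1),\qquad T(x)=\partial_t^3U(x,1).
\]
The functions $e^{-ix\cdot\xi}w_j(t)$ are biharmonic, so \eqref{G1} gives $2\widehat P=w_1(0)$ and $2\widehat T=w_2(0)$. That is,
\begin{equation}\label{PT}
\widehat P=\frac{\sinh s}{\sinh2s+2s},\qquad \widehat T=\frac{\sinh s+s\cosh s}{\sinh2s+2s}.
\end{equation}
We also need the Fourier multiplier $M$ with symbol
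\begin{equation}\label{M}
M(s)=-w_1''(1)=\frac{4s\cosh^2s}{\sinh2s+2s}.
\end{equation}
The next two lemmas are proved in Appendix A.

\begin{Lem}\label{Lroot}
In the strip $0<\im s\le\pi$, the function $\sinh2s+2s$ has exactly two zeros, $\zeta=\omega+i\kappa$ and $-\bar\zeta$. They are simple, with $\omega>0$ and $0<\kappa<\pi$. If $\mu=1+\zeta\coth\zeta$, then
\begin{equation}\label{key}
\Theta:=\sqrt{1+4|\zeta|^2}\ <\ 5\ <\ \vartheta:=\re\mu+\frac\kappa\omega\im\mu .
\end{equation}
\end{Lem}

\begin{Lem}\label{LM}
For $s\ge0$ we have $0<M(s)\le\sqrt{1+4s^2}$.
\end{Lem}

\begin{Lem}\label{Lasy}
For $r=|x|\ge1$ and every multi-index $\alpha$,
\begin{equation}\label{decay}
|\partial^\alpha U(x,t)|\le C_\alpha r^{-\frac{d-1}2}e^{-\kappa r}.
\end{equation}
Moreover, there is $A\in\mathbb C\setminus\{0\}$ such that
\begin{equation}\label{osc}
r^{\frac{d-1}2}(P,P',T)(r)=\im\big(Ae^{i\zeta r}(1,i\zeta,\mu)\big)+O\big(r^{-1}e^{-\kappa r}\big).
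\end{equation}
\end{Lem}

\begin{proof}
The function $\widehat\rho(s,t)$ is even and entire in $s$. Together with its $t$-derivatives, it decays rapidly in $|\im s|\le\pi$. To obtain $\widehat U$, solve $L_su=\widehat\rho$ with zero Cauchy data at $t=0$, and correct the boundary values by a combination of $w_1$ and $w_2$. Thus $\widehat U$ is even and meromorphic in $s$. In $0\le\im s\le\pi$ its only possible poles are $\zeta$ and $-\bar\zeta$, and they are at most simple.

For large $|\re s|$ in this strip, $\re s^2$ and $\re s^4$ are positive, so $L_s$ is uniformly coercive on $H_0^2(-1,1)$. Hence $\widehat U$ and its $t$-derivatives decay rapidly there, uniformly in $t$.

Let $f=\partial_t^jU(\cdot,t)$ and $\lambda=\frac d2-1$. Since $\widehat f$ is even in $s$, the inversion formula for radial functions can be written with the Hankel function as
\[
f(r)=\tfrac12(2\pi)^{-d/2}r^{-\lambda}\int_{-\infty}^{\infty}\widehat f(s)\,H^{(1)}_\lambda(rs)\,s^{\lambda+1}\,ds,
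\]
where $\arg s=\pi$ for $s<0$. Move the contour to $\im s=\pi$. In the upper half plane $H_\lambda^{(1)}(Z)=c_\lambda Z^{-1/2}e^{iZ}(1+O(|Z|^{-1}))$ with $c_\lambda\ne0$, and this expansion may be differentiated \cite[Chapter VII]{Wat}. So the integral over the new contour is $O(e^{-\pi r})$, as are its $r$-derivatives. The two poles give complex conjugate contributions, and \eqref{decay} follows.

By \eqref{PT}, the residue of $\widehat P$ at $\zeta$ is nonzero, and the residue of $\widehat T$ is $\mu$ times that of $\widehat P$. This gives \eqref{osc}.
\end{proof}

\section{Non-convexity of the Robin function}

The construction has two parameters, a small $\eta>0$ and a large $\ell\ge2$. In this section the constants $c,C$ are independent of both. Set
\begin{equation}\label{par}
L=\eta^{-1/2},\qquad \varepsilon=\eta^{7/4}.
\end{equation}
Choose $\psi\in C^\infty(\R)$ with $0\le\psi'\le1$ such that
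\begin{gather*}
\psi=0\ \text{ on }(-\infty,0],\qquad \psi'=1\ \text{ on }[\eta,L],\qquad \psi'=0\ \text{ on }[L+1,\infty),\\
0\le\psi''\le2/\eta\ \text{ on }[0,\eta],\qquad |\psi''|\le2\ \text{ on }[L,L+1].
\end{gather*}
Put $\varphi(x)=\psi(|x|-\ell)$ and
\[
D_\tau=\{(x,t):|t|<1-\tau\varphi(x)\},\qquad W=\Ro_{D_\varepsilon}-\Ro_\Sigma .
\]
By \eqref{mono}, $W\ge0$. We write $\|v\|_{(\ell)}$ for the $H^2$ norm on $\Sigma\cap\{|x|>\ell\}$.

\subsection{A second order expansion}
For smooth functions of $x$ with bounded derivatives of all orders, define the symmetric form
\[
\mathcal B(\varphi_1,\varphi_2)=\langle M(\varphi_1P),\varphi_2P\rangle-\int_{\R^d}\varphi_1\varphi_2PT\,dx .
\]

\begin{Lem}\label{Lexp}
For small $\eta$ the following statements hold.
\begin{enumerate}
\item[(i)] $W\to0$ in $C^2(\overline{B_{1/2}(0)})$ as $\ell\to\infty$.
\item[(ii)] $|\partial_x^\alpha W(a,0)|\le Ce^{-2\kappa\ell}$ for $|a|\le\frac12$ and $|\alpha|\le4$.
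\item[(iii)] At the origin,
\begin{equation}\label{exp}
\Delta_xW(0)=2\varepsilon\int_{\R^d}P^2\Delta\varphi\,dx+4\varepsilon^2\Big(\sum_{i=1}^d\mathcal B(\partial_i\varphi,\partial_i\varphi)+\mathcal B(\varphi,\Delta\varphi)\Big)+O\big(\varepsilon^3L^3e^{-2\kappa\ell}\big).
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
{\bf Step 1.} We first prove uniform bounds. Let $h=1-\tau\varphi$ and $v(x,t)=u(x,th(x))$. Then $\int_{D_\tau}|\Delta u|^2=\mathfrak a_\tau(v,v)$, where
\[
\mathfrak a_\tau(v,\tilde v)=\int_\Sigma h\,\Lambda_\tau v\,\Lambda_\tau\tilde v,\qquad
\Lambda_\tau=\sum_{i=1}^d\Big(\partial_i-t\frac{\partial_ih}{h}\partial_t\Big)^2+h^{-2}\partial_t^2 .
\]
This form makes sense for complex $\tau$ with $|\tau|\le c_0/L$, where $c_0$ is a small constant.

We have $0\le\varphi\le2L$, $|\nabla\varphi|\le1$ and $|D^2\varphi|\le C+C\eta^{-1}\mathbf 1_{\{\ell<|x|<\ell+\eta\}}$. The one-dimensional Sobolev inequality in $r\in(\ell,\ell+1)$ gives
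\[
\int_{\Sigma\cap\{\ell<|x|<\ell+\eta\}}|\partial_tv|^2\le C\eta\|v\|_{(\ell)}^2 .
\]
Since $L=\eta^{-1/2}$, it follows that
\begin{equation}\label{trace}
\big\||D^2\varphi|\,\partial_tv\big\|_2\le CL\|v\|_{(\ell)} .
\end{equation}
Second derivatives of $h$ enter $\Lambda_\tau$ only in the coefficient of $\partial_t$. Therefore
\[
|(\mathfrak a_\tau-\mathfrak a_0)(v,\tilde v)|\le C|\tau|L\,\|v\|_{(\ell)}\|\tilde v\|_{(\ell)} .
\]
Write $\mathfrak a_\tau(v,\tilde v)=\mathfrak a_0((1+B_\tau)v,\tilde v)$ on $H_0^2(\Sigma)$. Then $B_\tau$ is symmetric for $\mathfrak a_0$, holomorphic in $\tau$, and $\|B_\tau v\|_{H^2}\le C|\tau|L\|v\|_{(\ell)}$. We fix $c_0$ so small that $\|B_\tau\|\le\frac12$.

Let $|y|\le\frac12$ and $U_y=G_\Sigma\rho_y$. The change of variables is the identity on the support of $\rho_y$. So for real $\tau$ it takes $u_\tau=G_{D_\tau}\rho_y$ to $v_\tau=(1+B_\tau)^{-1}U_y$. In particular
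\begin{equation}\label{tail}
\|v_\tau\|_{(\ell)}\le\|U_y\|_{(\ell)}+\|v_\tau-U_y\|_{H^2}\le C\|U_y\|_{(\ell)} .
\end{equation}
By \eqref{var}, the difference $\Ro_{D_\tau}(y)-\Ro_\Sigma(y)=\langle\rho_y,U_y-v_\tau\rangle$ equals
\[
W_\tau(y):=\mathfrak a_0(B_\tau U_y,U_y)-\mathfrak a_0\big((1+B_\tau)^{-1}B_\tau U_y,B_\tau U_y\big).
\]
This expression is holomorphic in $|\tau|\le c_0/L$, and
\[
|\partial_y^\alpha W_\tau(y)|\le C_\alpha\sum_{\beta+\beta'=\alpha}\|\partial_y^\beta U_y\|_{(\ell)}\|\partial_y^{\beta'}U_y\|_{(\ell)} .
\]
The map $y\mapsto U_y\in H_0^2(\Sigma)$ is smooth and independent of $\ell$. This proves (i).

For $y=(a,0)$ we have $U_y(x,t)=U(x-a,t)$. By \eqref{decay}, $\|\partial_a^\beta U_y\|_{(\ell)}\le C_\beta e^{-\kappa\ell}$. This proves (ii) for $W_\tau$ on the whole disc $|\tau|\le c_0/L$. By Cauchy's estimates, $\Delta_xW_\varepsilon(0)$ differs from its second order Taylor polynomial in $\varepsilon$ by $O(\varepsilon^3L^3e^{-2\kappa\ell})$.

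{\bf Step 2.} We compute the Taylor coefficients for fixed $\eta$, $\ell$ and $y=(a,0)$. By elliptic regularity, $v_\tau$ is smooth in $\tau$ near $0$ with values in each $H^k(\Sigma)$. Hence $u_\tau=u_0+\tau u_1+\tau^2u_2+\cdots$, where $u_1$ and $u_2$ are biharmonic, even in $t$, and belong to every $H^k(\Sigma)$.

Put $P_a=P(\cdot-a)$ and $T_a=T(\cdot-a)$. Expanding the conditions $u_\tau=\partial_tu_\tau=0$ at $t=1-\tau\varphi$, we find on $t=1$
\[
u_1=0,\qquad \partial_tu_1=\varphi P_a,\qquad u_2=\tfrac12\varphi^2P_a,\qquad \partial_tu_2=\varphi\,\partial_t^2u_1-\tfrac12\varphi^2T_a .
\]
Thus $\widehat u_1=-\widehat{\varphi P_a}\,w_1$. By \eqref{M}, $\partial_t^2u_1=M(\varphi P_a)$ on $t=1$. Green's formula gives
\[
\langle\rho_y,u_j\rangle=2\int_{\R^d}\big(u_jT_a-\partial_tu_j\,P_a\big)\big|_{t=1}\,dx,\qquad j=1,2 .
\]
Since $W_\tau(y)=-\langle\rho_y,u_\tau-u_0\rangle$, a translation in $x$ yields
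\[
W_\tau(a,0)=2\tau\int_{\R^d}\varphi(x+a)P(x)^2dx+2\tau^2\mathcal B\big(\varphi(\cdot+a),\varphi(\cdot+a)\big)+O(\tau^3).
\]
Applying $\Delta_a$ to the two coefficients at $a=0$ gives \eqref{exp}.
\end{proof}

\subsection{The sign of the second order term}
With $A$ as in Lemma \ref{Lasy}, choose $\ell_j\to\infty$ such that $Ae^{i\omega\ell_j}=|A|$. These are zeros of the leading term of $P$.

\begin{Lem}\label{Lsign}
There is $c_1>0$ with the following property. If $\eta$ is small and $\ell=\ell_j$ with $j\ge j(\eta)$, then
\[
\Delta_xW(0)\le-c_1\varepsilon^2e^{-2\kappa\ell}.
\]
\end{Lem}

\begin{proof}
For $\sigma\ge0$ let
\[
g(\sigma)=\im e^{i\zeta\sigma}=e^{-\kappa\sigma}\sin\omega\sigma,\qquad
k(\sigma)=\im(\mu e^{i\zeta\sigma})=\vartheta g(\sigma)+\frac{\im\mu}{\omega}g'(\sigma).
\]
Here $g(0)=0$ and $g''+2\kappa g'+|\zeta|^2g=0$. Writing $\|\cdot\|$ for the norm of $L^2(0,\infty)$, we obtain
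\begin{equation}\label{gk}
\|g'\|^2=|\zeta|^2\|g\|^2,\qquad \int_0^\infty gk\,d\sigma=\vartheta\|g\|^2 .
\end{equation}
By \eqref{osc}, as $\ell=\ell_j\to\infty$,
\[
e^{\kappa\ell}(\ell+\sigma)^{\frac{d-1}2}(P,P',T)(\ell+\sigma)\longrightarrow|A|\,(g,g',k)(\sigma),
\]
and the left side is bounded by $Ce^{-\kappa\sigma}$. Put $c_*=|A|^2|\mathbb S^{d-1}|$, where $|\mathbb S^0|=2$. We fix $\eta$ and let $j\to\infty$ in each term of \eqref{exp}, by dominated convergence.

Since $\Delta\varphi=\psi''+(d-1)\psi'/r$ and $|g(\sigma)|\le\min(\omega\sigma,e^{-\kappa\sigma})$, the first term satisfies
\begin{equation}\label{t1}
\lim_{j\to\infty}e^{2\kappa\ell}\int P^2\Delta\varphi=c_*\int_0^\infty\psi''g^2\,d\sigma\le C\eta^2 .
\end{equation}
Next, $\psi(\sigma)\le\sigma$ and Lemma \ref{LM} give $\|M(\varphi P)\|_2+\|\varphi T\|_2\le Ce^{-\kappa\ell}$. Hence
\begin{equation}\label{t2}
\limsup_{j\to\infty}e^{2\kappa\ell}|\mathcal B(\varphi,\Delta\varphi)|\le C\lim_{j\to\infty}e^{\kappa\ell}\|P\Delta\varphi\|_2\le C\|\psi''g\|\le C\eta^{1/2}.
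\end{equation}
For the main term put $F=P\nabla\varphi=\psi'P\,x/r$. By Lemma \ref{LM}, Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
\sum_i\mathcal B(\partial_i\varphi,\partial_i\varphi)\le\|F\|_2\big(\|F\|_2^2+4\|\nabla F\|_2^2\big)^{1/2}-\int|\nabla\varphi|^2PT .
\]
We have $|\nabla F|^2=((\psi'P)')^2+(d-1)(\psi'P)^2/r^2$. So $e^{2\kappa\ell}$ times the right side converges to
\[
c_*\Big(\|\psi'g\|\big(\|\psi'g\|^2+4\|(\psi'g)'\|^2\big)^{1/2}-\int_0^\infty(\psi')^2gk\,d\sigma\Big).
\]
As $\eta\to0$ we have $\psi'g\to g$ in $H^1(0,\infty)$, because $\|\psi''g\|\to0$. By \eqref{gk}, the last expression tends to
\[
c_*(\Theta-\vartheta)\|g\|^2=:-c_1,
\]
which is negative by \eqref{key}.

Finally, \eqref{par} gives $\eta^2/\varepsilon=\varepsilon L^3=\eta^{1/4}$. Inserting these estimates in \eqref{exp}, we get
\[
\limsup_{j\to\infty}\varepsilon^{-2}e^{2\kappa\ell}\Delta_xW(0)\le-4c_1+o(1)\qquad\text{as }\eta\to0 .
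\]
The lemma follows.
\end{proof}

\subsection{The convex domain}
Let
\[
K=D_\varepsilon\cap\{|x|<\ell+L\}.
\]
Since $\varphi$ is convex on $\{|x|<\ell+L\}$, the set $K$ is a bounded symmetric convex domain.

\begin{Lem}\label{Lcut}
For small $\eta$ and $|a|\le\frac12$ we have $\Ro_K(a,0)\le\Ro_{D_\varepsilon}(a,0)+Ce^{-cL}e^{-2\kappa\ell}$.
\end{Lem}

\begin{proof}
Let $y=(a,0)$ and $u=G_{D_\varepsilon}\rho_y$, extended by zero. Put $E(r)=\int_{\{|x|>r\}}|D^2u|^2$. By \eqref{trace}, \eqref{tail} and \eqref{decay},
\[
E(\ell)\le C\|v_\varepsilon\|_{(\ell)}^2\le Ce^{-2\kappa\ell}.
\]
For $r\ge\ell$, let $\chi_r(x)\in[0,1]$ be a smooth cut-off with uniformly bounded derivatives, equal to $0$ for $|x|\le r$ and to $1$ for $|x|\ge r+\frac12$. The equation for $u$ gives $\int D^2u:D^2(\chi_ru)=0$. Poincar\'e's inequality in $t$, applied to $u$ and $\nabla u$, then gives
\[
E(r+1)\le C\int_{\{r<|x|<r+1\}}|D^2u|\,(|\nabla u|+|u|)\le C\big(E(r)-E(r+1)\big).
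\]
Iterating, we find $E(r)\le Ce^{-cL}e^{-2\kappa\ell}$ for $r=\ell+L-1$. For this $r$ we have $(1-\chi_r)u\in H_0^2(K)$. Using it as a competitor in \eqref{var},
\[
\Ro_K(y)-\Ro_{D_\varepsilon}(y)\le\|\Delta(\chi_ru)\|_2^2\le CE(r).\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
Let $\eta$ be small, $\ell=\ell_j$ with $j\ge j(\eta)$, and $|a|=\varepsilon^2$. The function $W(\cdot,0)$ is smooth and radial. By Lemma \ref{Lexp}(ii) and Lemmas \ref{Lsign} and \ref{Lcut},
\[
\Ro_K(a,0)-\Ro_{D_\varepsilon}(0,0)\le\Big(-\frac{c_1}{2d}\varepsilon^6+C\varepsilon^8+Ce^{-cL}\Big)e^{-2\kappa\ell}.
\]
In view of \eqref{par}, we can fix $\eta$ so that the right side is negative.

We claim that $\Ro_{D_\varepsilon}(0,b)\ge\Ro_{D_\varepsilon}(0,0)$ for all $|b|<1$ when $j$ is large. By Lemma \ref{Lvert}, the difference is at least $cb^2+W(0,b)-W(0,0)$. If $|b|\le\frac12$, then Lemma \ref{Lexp}(i) and evenness in $b$ give $|W(0,b)-W(0,0)|\le o(1)b^2$ as $j\to\infty$. If $|b|>\frac12$, we use $W(0,b)\ge0$ and $W(0,0)=o(1)$. This proves the claim. Fixing such a $j$ and using \eqref{mono}, we obtain
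\[
\Ro_K(a,0)<\Ro_{D_\varepsilon}(0,0)\le\inf_{|b|<1}\Ro_K(0,b).
\]

It remains to smooth $K$. Let $p$ be its gauge function, and let $p_\delta\ge p$ be the convolution of $p$ with a nonnegative radial mollifier of radius $\delta$. For small $\delta$, the domain
\[
\Omega_\delta=\{z:p_\delta(z)+\delta|z|^2<1\}\subset K
\]
is smooth, uniformly convex and symmetric. These domains exhaust $K$, so $\Ro_{\Omega_\delta}(a,0)\to\Ro_K(a,0)$ as $\delta\to0$. On the axis $\Ro_{\Omega_\delta}\ge\Ro_K$, by \eqref{mono}. Hence \eqref{off} holds for $\Omega=\Omega_\delta$ with $\delta$ small. \hfill$\Box$

\section{Location of the blow-up point and non-uniqueness}

In this section $\Omega$ is any smooth, bounded, uniformly convex domain. Let $q=q_k\uparrow2^\sharp$, and let $u=u_k$ be a minimizer for \eqref{Sq}. We omit the index $k$ and pass to subsequences freely. With $f=|u|^{q-2}u$ and $q'=q/(q-1)$, the Euler--Lagrange equation and duality give
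\begin{equation}\label{dual}
G_\Omega f=\frac u{S_q},\qquad \|f\|_{q'}=1,\qquad \langle G_\Omega f,f\rangle=\frac1{S_q}=\max_{\|\tilde f\|_{q'}\le1}\langle G_\Omega\tilde f,\tilde f\rangle .
\end{equation}
We prove the following analogue of the result in \cite{Wei}. No sign condition on $u$ is needed.

\begin{Pro}\label{Ploc}
Along a subsequence, $|u|^q\,dz\rightharpoonup\delta_{z_0}$, where $z_0\in\Omega$ is a global minimum point of $\Ro_\Omega$.
\end{Pro}

For $N\ge4$ we first estimate $u$ away from the concentration point.

\begin{Lem}\label{Lconc}
Let $N\ge4$. There are a subsequence and $z_0\in\overline\Omega$ with the following property. For $\delta>0$ put $A_\delta=\Omega\setminus B_\delta(z_0)$ and $m_\delta=\int_{\Omega\cap B_\delta(z_0)}|f|$. Then, for each fixed $\delta$,
\begin{equation}\label{conc}
\int_{A_\delta}|u|^q\to0\qquad\text{and}\qquad\int_{A_\delta}|u|^q=o\big(S_qm_\delta^2\big).
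\end{equation}
\end{Lem}

\begin{proof}
{\bf Case $N\ge5$.} Let $S$ be the critical Sobolev constant, which is not attained in $H_0^2(\Omega)$. Fixed test functions give $\limsup S_q\le S$, and H\"older's inequality gives $\|u\|_{2^\sharp}\ge1-o(1)$. So $S_q\to S$, and $(u_k)$ is a minimizing sequence for $S$. By Lions' concentration--compactness principle \cite{Lio}, $u\rightharpoonup0$ and $|u|^{2^\sharp}dz\rightharpoonup\delta_{z_0}$ for some $z_0\in\overline\Omega$. Hence
\[
Y(\delta):=\|u\|_{L^q(A_\delta)}\to0,\qquad m:=\|f\|_1\to0 .
\]
In a smooth bounded domain, $|G_\Omega(z,z')|\le C|z-z'|^{4-N}$; see \cite{DS} and \cite[Chapter 4]{GGS}. By the Hardy--Littlewood--Sobolev and H\"older inequalities, this kernel maps $L^{q'}(\Omega)$ to $L^q(\Omega)$ with norm bounded uniformly in $q$.

Let $\delta/2\le\delta'<\delta''\le\delta$. In $u=S_qG_\Omega f$, split $f$ along $\partial B_{\delta'}(z_0)$. For large $k$ this gives
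\[
Y(\delta'')\le C(\delta''-\delta')^{4-N}m+CY(\delta')^{q-1}\le C(\delta''-\delta')^{4-N}m+2^{-N}Y(\delta').
\]
Iterating over the radii $\frac\delta2(1+2^{-i})$, $i\ge0$, we get $Y(\delta)\le C_\delta m$. Since $q\to2^\sharp>2$, it follows that $Y(\delta)^q=o(m^2)$ and $m-m_\delta\le CY(\delta)^{q-1}=o(m)$. This proves \eqref{conc}.

{\bf Case $N=4$.} Here $c/q\le S_q\le C/q$. The lower bound follows from Adams' inequality \cite{Ada}, and the upper bound from testing with a smoothly truncated logarithm.

Put $w=u/\sqrt{S_q}$. Then $\|\Delta w\|_2=1$, and $\Delta^2w=\sqrt{S_q}\,f\to0$ in $L^1$. So $w\rightharpoonup0$ in $H_0^2$ and $w\to0$ in $H^1$. Let $|\Delta w|^2dz\rightharpoonup\mathfrak m$, a probability measure on $\overline\Omega$. For smooth $\chi$,
\begin{equation}\label{loc4}
\|\chi u\|_q^2\le\|\Delta(\chi w)\|_2^2\longrightarrow\int\chi^2\,d\mathfrak m .
\end{equation}
Suppose that $\mathfrak m$ is not a Dirac mass. Then there are finitely many cut-offs $\chi_i$ with $\int\chi_i^2d\mathfrak m<1$ such that the sets $\{\chi_i=1\}$ cover $\overline\Omega$. This gives $1\le\sum_i\|\chi_iu\|_q^q\to0$, a contradiction.

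So $\mathfrak m=\delta_{z_0}$, and \eqref{loc4} yields $\|u\|_{L^q(A_\delta)}\to0$. On the other hand,
\[
1-o(1)=\Big(\int_{\Omega\cap B_\delta(z_0)}|u|^q\Big)^2\le m_\delta\int_\Omega|u|^{q+1}\le m_\delta\Big(\frac{S_q}{S_{q+1}}\Big)^{\frac{q+1}2}\le C^qm_\delta .
\]
Thus $S_qm_\delta^2\ge C^{-q}$ with a larger $C$, whereas $\int_{A_\delta}|u|^q=(o(1))^q$. This proves \eqref{conc}.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{Ploc}.}
{\bf Case $N=2,3$.} Here $\Gamma(0)=0$, and $H_0^2(\Omega)$ embeds compactly in $C(\overline\Omega)$. We have $-\Ro_\Omega(z)=G_\Omega(z,z)=\|\Delta G_\Omega(\cdot,z)\|_2^2$ and
\begin{equation}\label{CS}
|v(z)|^2\le G_\Omega(z,z)\|\Delta v\|_2^2\qquad\text{for }v\in H_0^2(\Omega),
\end{equation}
with equality only for multiples of $G_\Omega(\cdot,z)$.

Let $\gamma=\sup_zG_\Omega(z,z)$. Testing \eqref{Sq} with the functions $G_\Omega(\cdot,z)$ gives $\limsup S_q\le1/\gamma$. So $u$ converges uniformly to some $u_\infty\in H_0^2(\Omega)$ with $\|u_\infty\|_\infty=1$ and $\|\Delta u_\infty\|_2^2\le1/\gamma$. If $|u_\infty(z_0)|=1$, then \eqref{CS} shows that $G_\Omega(z_0,z_0)=\gamma$ and that $\Delta^2u_\infty$ is a nonzero multiple of $\delta_{z_0}$. Hence there is exactly one such point, it minimizes $\Ro_\Omega$, and $|u|^qdz\rightharpoonup\delta_{z_0}$.

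{\bf Case $N\ge4$.} Let $z_0$ be given by Lemma \ref{Lconc}, and suppose that it is not an interior global minimum point of $\Ro_\Omega$. We claim that there are a bounded domain $D\supset\Omega$, a ball $B_\delta(y)\subset\Omega$ and $c>0$ such that
\begin{equation}\label{comp}
0\le G_D(z,z')\le G_\Omega(z+y-z_0,z'+y-z_0)-c\qquad\text{for }z\ne z'\text{ in }\Omega\cap B_\delta(z_0).
\end{equation}
If $z_0\in\Omega$, take $D=\Omega$ and $y$ with $\Ro_\Omega(y)<\Ro_\Omega(z_0)$. Then \eqref{comp} holds for small $\delta$, because $H_\Omega$ is continuous and $\Gamma(z)\to+\infty$ as $z\to0$.

If $z_0\in\partial\Omega$, uniform convexity provides a ball $D\supset\Omega$ with $z_0\in\partial D$. For the unit ball, Boggio's formula \cite[Section 2.6]{GGS} reads
\[
G(z,z')=k_N|z-z'|^{4-N}\int_1^{[z,z']/|z-z'|}(\sigma^2-1)\sigma^{1-N}d\sigma,
\]
where $k_N>0$ and $[z,z']^2=|z-z'|^2+(1-|z|^2)(1-|z'|^2)$. So $G\ge0$. Its regular part is at least $c[z,z']^{4-N}$ if $N\ge5$, and at least $-k_4\log[z,z']$ if $N=4$. After scaling, $H_D(z,z')\to+\infty$ as $z,z'\to z_0$. Thus \eqref{comp} holds for any $y\in\Omega$ and small $\delta$.

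Now write $f=f_1+f_2$ with $f_2=f\mathbf 1_{A_\delta}$. Since $\langle G_\Omega f_2,f_2\rangle\ge0$, \eqref{dual} and \eqref{conc} give
\[
\langle G_\Omega f_1,f_1\rangle\ge\langle G_\Omega f,f\rangle-2\langle G_\Omega f,f_2\rangle=\frac1{S_q}-\frac2{S_q}\int_{A_\delta}|u|^q=\frac1{S_q}-o(m_\delta^2).
\]
The translate $\tilde f=|f_1|(\cdot+z_0-y)$ vanishes outside $\Omega$ and has $\|\tilde f\|_{q'}\le1$. By \eqref{var}, \eqref{comp} and \eqref{dual},
\[
\langle G_\Omega f_1,f_1\rangle\le\langle G_Df_1,f_1\rangle\le\langle G_D|f_1|,|f_1|\rangle\le\langle G_\Omega\tilde f,\tilde f\rangle-cm_\delta^2\le\frac1{S_q}-cm_\delta^2 .
\]
These two estimates are incompatible for large $k$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{T1}.}
Let $\Omega$ be the domain of Theorem \ref{T2}. Suppose that \eqref{bary} fails for least energy solutions along a sequence $q_k\uparrow2^\sharp$. Then Proposition \ref{Ploc} gives a global minimum point of $\Ro_\Omega$ on the axis $\{x=0\}$, contrary to \eqref{off}. So \eqref{bary} holds for all $q$ close to $2^\sharp$.

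If $u$ is a least energy solution, then so is $u(Q^{-1}x,t)$ for every $Q\in O(N-1)$. Its vector \eqref{bary} is the image under $Q$ of that of $u$. These vectors fill a sphere of positive radius in $\R^{N-1}$, and they do not change when $u$ is replaced by $-u$. The sphere has two points if $N=2$ and is a continuum if $N\ge3$. \hfill$\Box$

\appendix
\section{Estimates of $\zeta$ and $M$ in Lemmas \ref{Lroot} and \ref{LM}}

\noindent\textbf{Proof of Lemma \ref{Lroot}.}
Write $2s=X+iY$ with $0<Y\le2\pi$. The equation $\sinh2s+2s=0$ becomes
\begin{equation}\label{XY}
\sinh X\cos Y=-X,\qquad \cosh X\sin Y=-Y .
\end{equation}
There is no solution with $X=0$, and by symmetry we may take $X>0$. Then $\cos Y$ and $\sin Y$ are negative. So $Y=\pi+\theta(X)$, where $\theta(X)=\arccos(X/\sinh X)$ is increasing, and \eqref{XY} reduces to
\[
\Phi(X):=\cosh X\sin\theta(X)-\pi-\theta(X)=0 .
\]
We have $\Phi'=\sinh X\sin\theta+\theta'(X\coth X-1)>0$. To three decimal places,
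\[
\begin{array}{c|cccc}
X&\sinh X&\cosh X&\pi+\theta(X)&\cosh X\sin\theta(X)\\\hline
2.2&4.457&4.568&4.196&3.973\\
2.3&4.937&5.037&4.228&4.457
\end{array}
\]
Hence $\Phi$ has exactly one zero. The corresponding root $2\zeta=X+iY$ satisfies
\[
2.2<X<2.3,\qquad 4.19<Y<4.23 .
\]
By \eqref{XY}, $\cosh2\zeta=-X\coth X-iY\tanh X\ne-1$, so the root is simple.

Since $\zeta=-\sinh\zeta\cosh\zeta$, we have $\mu=1-\cosh^2\zeta=\frac12(1-\cosh2\zeta)$. Using $\tanh2.2>0.97$, we obtain
\[
\vartheta=\frac{1+X\coth X}2+\frac{Y^2\tanh X}{2X}>1.6+\frac{4.19^2\cdot0.97}{4.6}>5.2 .
\]
On the other hand, $\Theta^2=1+X^2+Y^2<1+2.3^2+4.23^2<25$. This proves \eqref{key}. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Lemma \ref{LM}.}
Positivity is clear, with $M(0)=1$. For $s>0$, the inequality $M(s)\le2s$ is equivalent to $1+e^{-2s}\le2s$, which holds for $s\ge\frac23$. For $s\le\frac23$ we use $\sinh2s\ge2s$ and $e^y\le1+2y$ on $[0,1]$ to get
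\[
M(s)^2\le\cosh^4s\le e^{2s^2}\le1+4s^2 .
\]
This proves the lemma. \hfill$\Box$

\end{document}
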